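\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Geometric optics for populations with variable motility in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlocal cane toads equation with rare mutations in $\rr^d$, for arbitrary $d$ and a possibly unbounded trait. We prove that the non-monotone Hamilton--Jacobi free boundary problem expected to govern the invasion has a unique global solution. The population converges to this solution at least until the first time at which infinitely many motilities reach one place simultaneously. For finitely many strains, or for a narrow range of motilities, the convergence is global in time. The main tool is a Liouville theorem, valid in every dimension, for any number of competitors that differ only in their diffusion rates.
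\end{abstract}
\maketitle

\section{Setting and main results}
This paper concerns the rare mutation limit of the cane toads equation,
\begin{equation}\tag{$E_\ep$}\label{E}
\begin{cases}
\ep\partial_t n^\ep=\ep^2D(\theta)\Delta_x n^\ep+\ep^2\partial^2_{\theta\theta}n^\ep+n^\ep(1-\rho^\ep)&\text{in }(0,\infty)\times\rr^d\times\Theta,\\
\rho^\ep(t,x)=\int_\Theta n^\ep(t,x,\theta)\,d\theta,\\
n^\ep(0,\cdot)=g\,e^{-\varphi/\ep},
\end{cases}
\end{equation}
with Neumann conditions in $\theta$. Individuals of trait $\theta$ disperse at rate $D(\theta)$, mutate, and compete with everyone at their location. The choice $D(\theta)=\theta$ gives the model of \cite{BCMV}. We also allow $\Theta$ to be a finite set. The mutation term is then omitted, and \eqref{E} is a system of competing strains. The precise assumptions (A1)--(A3) are in Subsection \ref{ss:asm}.

The scaling in \eqref{E} was introduced by Bouin, Calvez, Meunier, Mirrahimi, Perthame, Raoul and Voituriez \cite{Betal}, who computed its limit formally. If $\rho^\ep$ tends to $1$ behind the front and to $0$ ahead of it, then $-\ep\log n^\ep$ should converge to a solution of
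\begin{equation}\tag{HJ}\label{HJ}
\partial_tu+D(\theta)|\nabla_xu|^2+|\partial_\theta u|^2+\mathbf 1_{\{\min_{\theta'}u(t,x,\theta')>0\}}=0 .
\end{equation}
This form of the limit was proposed by Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT}, who left the identification of a limiting equation as an open problem. There are two obstacles. First, \eqref{HJ} has no comparison principle, since an earlier invasion hinders the lineages that follow. Second, one must prove that $\rho^\ep\to1$ behind the front, and convergence on average is not enough. A lineage crossing occupied territory could gain an exponential factor by following a small moving pocket in which $\rho^\ep<1$.

\subsubsection*{Main results}
Mutations are invisible on the scale $\ep$ in space and time. On that scale the population is a measure $n(t,x)$ in the motility variable $D$ which solves
\begin{equation}\tag{$N$}\label{N}
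\partial_tn=D\Delta n+(1-\rho)n,\qquad \rho(t,x)=\text{total mass of }n(t,x).
\end{equation}
Solutions of \eqref{N} are understood to be nonnegative, weakly continuous and distributional. Our first result rules out the pockets.

\begin{thm}\label{t:liou}
Let $d\ge1$ and let $S\subset(0,\infty)$ be finite. There is $\eta(S)\in(0,\frac12\min S)$, depending only on $S$ and $d$, with the following property. If $n$ solves \eqref{N} in $\rr\times\rr^d$, is supported within distance $\eta(S)$ of $S$, and satisfies $0<\inf\rho\le\sup\rho<\infty$, then $n$ is independent of $(t,x)$ and $\rho\equiv1$.
\end{thm}

By rescaling $x$ we may take $\eta(\{D\})=\eta_dD$, with $\eta_d$ depending only on $d$. We call a set of motilities \emph{thin} if it lies in the open $\eta(S)$-neighborhood of some finite set $S$. In particular, every finite set is thin.

We use the variational form of \eqref{HJ}. Let $u_0=\varphi$ on $\supp g$ and $u_0=+\infty$ elsewhere. A \emph{path} of duration $t$ is an $H^1$ map $\gamma=(y,\vartheta):[0,t]\to\rr^d\times\Theta$. For a continuous $T:\rr^d\to[0,\infty)$ set
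\begin{gather*}
K(\gamma)=\int_0^t\Big(\frac{|\dot y|^2}{4D(\vartheta)}+\frac{\dot\vartheta^2}{4}\Big)ds,\qquad
G_T(\gamma)=\big|\{s\in[0,t]:s\le T(y(s))\}\big|,\\
\cA_T(\gamma)=u_0(\gamma(0))+K(\gamma)-G_T(\gamma),\qquad
u_T(t,x,\theta)=\inf\{\cA_T(\gamma):\gamma(t)=(x,\theta)\}.
\end{gather*}
Thus a lineage pays for moving and mutating, and it grows only in territory that is still empty.

\begin{defn}
A Lipschitz function $T:\rr^d\to[0,\infty)$ is an \emph{arrival time up to $\tau\in(0,\infty]$} if $u_T\ge0$ for $t<\tau$, and $\min_\theta u_T(T(x),x,\theta)=0$ whenever $T(x)<\tau$.
\end{defn}

\begin{thm}\label{t:wp}
Assume (A1) and (A2). There is a unique arrival time $T$ up to $\infty$. Every arrival time $\tilde T$ up to $\tau$ satisfies $\tilde T\wedge\tau=T\wedge\tau$. Moreover, with $R(x)=\{\theta:u_T(T(x),x,\theta)=0\}$,
\begin{equation}\label{zero}
\{u_T=0\}=\{(t,x,\theta):t\ge T(x),\ \theta\in R(x)\}.
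\end{equation}
\end{thm}

We call $R(x)$ the set of \emph{residents} at $x$, and define
\[
\tau^*=\inf\{T(x):D(R(x))\text{ is not thin}\}\in[0,\infty].
\]
If $\tau^*$ is finite the infimum is attained, so infinitely many motilities reach some point together at time $\tau^*$. The following is our main result.

\begin{thm}\label{t:main}
Assume (A1)--(A3) and let $d\ge1$. As $\ep\to0$,
\begin{align*}
-\ep\log n^\ep&\to u_T&&\text{locally uniformly in }(0,\tau^*)\times\rr^d\times\Theta,\\
\rho^\ep&\to0&&\text{locally uniformly in }\{0<t<T(x),\ t<\tau^*\},\\
\rho^\ep&\to1&&\text{locally uniformly in }\{T(x)<t<\tau^*\}.
\end{align*}
\end{thm}

\begin{cor}\label{c:global}
The convergence holds for all $t>0$ if $\Theta$ is finite, or if $\sup D<(1+\eta_d)\inf D$.
\end{cor}

\begin{cor}\label{c:cauchy}
Let $D_1,\dots,D_N>0$ be arbitrary, and let $\partial_tn_i=D_i\Delta n_i+n_i(1-\sum_jn_j)$ in $(0,\infty)\times\rr^d$, with bounded, continuous, nonnegative data that are not all zero. There is $c>0$ such that $\sup_{|x|\le ct}|\sum_jn_j(t,x)-1|\to0$ as $t\to\infty$.
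\end{cor}

\begin{rem}
Two limitations should be stated. We do not know whether Theorem \ref{t:liou} holds for an arbitrary interval of motilities. If it does, our proof gives Theorem \ref{t:main} for all time. As it stands, we do not prove that $\tau^*=\infty$ for $D(\theta)=\theta$. Also, we keep $\inf D>0$. The long time limit studied in \cite{CHMT} corresponds to sending $\inf D$ to zero along with $\ep$, and is not covered.
\end{rem}

\subsubsection*{Biological interpretation}
Each location is colonized once, at time $T(x)$, and is filled to carrying capacity. By \eqref{zero}, the traits that arrive first keep the location, and all later arrivals remain exponentially rare there. Those rare individuals still matter, because they can cross occupied ground and found a new front beyond it.

\subsubsection*{Literature review}
When the trait is bounded and mutations are frequent, traveling waves were constructed in \cite{BC}. Turanova \cite{T} proved a supremum bound and a Hamilton--Jacobi limit of the type found by Freidlin \cite{F} and Evans and Souganidis \cite{ES}, and the logarithmic delay was obtained in \cite{BHR2}. In that regime the trait averages out and the limit problem has a comparison principle. Acceleration for unbounded traits was proved in \cite{BMR,BHR1}. It was then shown in \cite{CHMT} that competition slows the front at leading order, so the linearized equation does not determine the limit. These results on the nonlocal equation are set in one space dimension.

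Uniqueness for constrained Hamilton--Jacobi equations is known when the multiplier depends on time alone \cite{PB,MR,CL}; see \cite{LLP} for an application to dispersal in a bounded habitat. Here the multiplier is the indicator of an unknown subset of space-time. Geometric optics for two competing species on the line is developed in \cite{LLL}.

Liouville theorems for systems without a comparison principle usually come from a strict Lyapunov function \cite{DGGS,GG}. System \eqref{N} has a whole simplex of equilibria, so this approach does not apply directly. Alfaro and Xiao \cite{AX} excluded ultimately monotone traveling waves between two such equilibria for two species. Shu and Xiao \cite{SX} recently removed the monotonicity and allowed any number of species, using a weighted entropy.

\subsubsection*{Contribution of our work}
\begin{itemize}
\item Theorem \ref{t:liou} classifies entire solutions, in every dimension and with no restriction on the number of species or on their diffusion rates. It does not require the individual species to be bounded below.
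\item Theorem \ref{t:wp} shows that \eqref{HJ} is globally well posed, with no assumption of convexity, symmetry or nondegeneracy.
\item To our knowledge, Theorem \ref{t:main} is the first derivation of \eqref{HJ} in dimension $d\ge2$.
\end{itemize}

\subsubsection*{Elements of the proofs}
On large scales, \eqref{N} becomes the cross-diffusion system
\[
\partial_tp_i=D_i\Delta p_i-p_i\Delta\sum_jD_jp_j,\qquad\sum_ip_i=1.
\]
We first prove an $\ep$-regularity estimate, following the scheme of Giaquinta and Struwe \cite{GS}. The idea of regularizing the entropy for this purpose is due to Braukhoff, Raithel and Zamponi \cite{BRZ}; our construction differs because it must also respect the reaction term. Next we observe that for every $z$ the function $\sum_ip_i/(D_i-z)$ solves the same equation as a species of motility $z$. Its zeros in $z$ are the Riemann invariants familiar from chromatography and Temple systems \cite{Te}. A strong minimum principle then turns any nonconstant large-scale limit into another one whose range has smaller dimension, which is eventually absurd.

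Uniqueness is proved by running an optimal path for one solution at a higher speed. This gives a strict contraction in Thompson's metric \cite{Th}. Convergence follows from the Feynman--Kac formula, as in \cite{F}, and a continuation argument in time.

\subsubsection*{Structure of the paper}
Section \ref{s:bounds} contains a priori bounds. Theorem \ref{t:liou} is proved in Section \ref{s:liou}, Theorem \ref{t:wp} in Section \ref{s:limit}, and Theorem \ref{t:main} and the corollaries in Section \ref{s:main}. Section \ref{s:limit} can be read on its own.

\subsection{Ingredients}\label{ss:asm}
\subsubsection{Assumptions}
\begin{itemize}
\item[(A1)] $\Theta$ is an interval $[\theta_m,\theta_M]$ or $[\theta_m,\infty)$, or a finite subset of $\rr$ with counting measure. The function $D$ is Lipschitz and $D_-:=\inf D>0$.
\item[(A2)] $g,\varphi\ge0$ are continuous, and $g\not\equiv0$ has compact support. If $\Theta$ is finite, $g(\cdot,\theta)\not\equiv0$ for each $\theta$.
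\item[(A3)] $n^\ep$ is the nonnegative classical solution of \eqref{E} that is bounded on bounded time intervals.
\end{itemize}
We fix $\theta_0$ with $\supp g\subset\{\theta\le\theta_0\}$.

\subsubsection{Notation}
$\Gamma_a$ is the kernel of $e^{a\Delta}$. For $P=(t,x)$ we write $Q_r(P)=(t-r^2,t]\times B_r(x)$, and $Q_r=Q_r(0)$. The mean over $Q$ is $\avg_Q$. We write $\lesssim$ for an inequality up to a constant, and $\approx$ for two such inequalities.

\section{Supremum bound and persistence}\label{s:bounds}
Fix $\tau<\infty$. In this section $o(1)$ denotes a quantity that tends to zero with $\ep$, uniformly for times up to $\tau$. Let $Z$ be reflected Brownian motion in $\Theta$ with generator $\ep\partial^2_{\theta\theta}$; it is constant if $\Theta$ is finite. Let $dX=\sqrt{2\ep D(Z)}\,dB$, with $B$ an independent Brownian motion and $(X_0,Z_0)=(x,\theta)$. For $s<t$,
\begin{equation}\label{FK}
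n^\ep(t,x,\theta)=\mathbb E\Big[n^\ep(s,X_{t-s},Z_{t-s})\exp\Big(\frac1\ep\int_0^{t-s}\big(1-\rho^\ep(t-r,X_r)\big)dr\Big)\Big].
\end{equation}
Taking $s=0$ gives $n^\ep\le C\exp\big(\tau/\ep-(\theta-\theta_0)_+^2/(4\ep\tau)\big)$. Hence, with $\theta_1=\theta_0+3\tau$,
\begin{equation}\label{tail}
\int_{\theta>\theta_1}(1+D)\,n^\ep\,d\theta=o(1).
\end{equation}
Let $D_+$ be the maximum of $D$ on $\{\theta\le\theta_1+1\}$.

Put $\rho(t,x)=\rho^\ep(\ep t,\ep x)$. During a time $\ep$, the process $Z$ moves by more than $\delta$ with probability at most $Ce^{-c\delta^2/\ep^2}$. Since $n^\ep\le Ce^{\tau/\ep}$, that event contributes $o(1)$ to \eqref{FK}. Given $Z$, the variable $X$ is Gaussian, and $\Gamma_{D_-h}\lesssim\Gamma_a\lesssim\Gamma_{D_+h}$ for $D_-h\le a\le D_+h$. We integrate \eqref{FK} in $\theta$ and use that $Z$ is reversible for $d\theta$. For $0<h\le1$ this gives
\begin{equation}\label{kernel}
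\rho(t+h)\le C\,\Gamma_{D_+h}*\rho(t)+o(1),\qquad
\rho(t+1)\ge C^{-1}e^{-\sup\rho}\,\Gamma_{D_-}*\rho(t)-o(1).
\end{equation}
Integrating \eqref{E} in $\theta$ gives
\begin{equation}\label{mass}
\partial_t\rho=\Delta\big(\bar D\rho+o(1)\big)+\rho(1-\rho),\qquad D_-\le\bar D(t,x)\le D_+ .
\end{equation}
Bounded solutions of \eqref{N} supported in $[D_-,D_+]$ satisfy \eqref{kernel} and \eqref{mass} without error terms.

\begin{lem}\label{l:apriori}
There are $0<c\le1\le M$ and $c_1>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\rho\le M$ for small $\ep$.
\item[(ii)] For each $\delta>0$ there is $L$ such that, for small $\ep$, if $t_0\ge1$ and $\rho(t_0,x_0)\ge\delta$, then $\rho(t,x)\ge c$ whenever $t_0+L+|x-x_0|/c_1\le t\le\tau/\ep$.
\end{enumerate}
The same holds for bounded solutions of \eqref{N}. For entire solutions with $\inf\rho>0$, we have $c\le\rho\le M$ with constants depending only on $d$ and $D_\pm$.
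\end{lem}

\begin{proof}
(i) Let $\chi$ be any translate of the probability density proportional to $e^{-\sqrt{1+|x|^2}}$. By \eqref{mass} and Jensen's inequality, $I=\int\chi\rho$ satisfies $I'\le CI-I^2+o(1)$. So $I$ is bounded, and by a constant independent of the solution if that solution is entire. Since $\Gamma_{D_+}\lesssim\chi$, \eqref{kernel} bounds $\rho$ for $t\ge1$. For $t\le1$, use \eqref{kernel} from time $0$.

(ii) Let $\alpha=D_-/(2D_+)$. For $|x-y|\le R$, H\"older's inequality and (i) give $\Gamma_{D_+}*\rho(y)\le C_R(\Gamma_{D_-}*\rho(x))^\alpha$. With \eqref{kernel} we obtain a Harnack inequality of the kind introduced in \cite{BHR2}:
\begin{equation}\label{harnack}
\rho(t,y)\le C_R\,\rho(t,x)^\alpha+o(1)\qquad(t\ge1,\ |x-y|\le R).
\end{equation}
Now let $q=(1-|x|^2/R^2)_+$, $\chi=q^3$ and $c_1=1/R$. For $D\in[D_-,D_+]$,
\[
D\Delta\chi-c_1|\nabla\chi|\ge\frac{6q}{R^2}\big(4D_-(1-q)-(dD_++1)q\big)\ge-\frac\chi4
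\]
if $R$ is large. Let $y(\cdot)$ move from $x_0$ to $x$ with speed at most $c_1$, and set $I(s)=\int\chi(\cdot-y(s))\rho(s,\cdot)$. By \eqref{harnack} there is $\delta_0>0$ such that $I\le\delta_0$ forces $\rho\le1/2$ on $B_R(y(s))$. In that case $I'\ge I/4-o(1)$. Also by \eqref{harnack}, $I(t_0)$ is bounded below in terms of $\delta$. Hence $I\ge\delta_0$ after a time $L$ depending on $\delta$, and \eqref{harnack} gives $\rho(t,x)\ge c$.
\end{proof}

\begin{lem}\label{l:local}
Let $(t_\ep,x_\ep)\to(t_0,x_0)$ with $0<t_0<\tau$. Let $\nu^\ep(t,x)$ be the image under $D$ of the measure $n^\ep(t_\ep+\ep t,x_\ep+\ep x,\theta)\mathbf 1_{\theta\le\theta_1}d\theta$. A subsequence of $\nu^\ep$ converges weakly, locally uniformly in $(t,x)$, to an entire solution of \eqref{N}.
\end{lem}

\begin{proof}
Let $\psi$ be a continuous function of $D$, and let $\rho$ be the mass of $\nu^\ep$. As above, $Z$ is asymptotically constant during a time $\ep$. So Duhamel's formula gives, for $h\in[\frac12,1]$,
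\[
\langle\nu^\ep(t+h),\psi\rangle=\Big\langle e^{hD\Delta}\nu^\ep(t)+\int_0^he^{(h-s)D\Delta}\big[(1-\rho)\nu^\ep\big](t+s)\,ds,\ \psi\Big\rangle+o(1).
\]
We have $\rho\le M$, and $|\nabla^k\Gamma_{Ds}|\le C_ks^{-k/2}\Gamma_{2D_+s}$ uniformly in $D$. Hence the main term is equicontinuous in $(h,x)$. We extract a subsequence and pass to the limit in the formula.
\end{proof}

Bounded entire solutions of \eqref{N} satisfy this Duhamel formula exactly. Differentiating it repeatedly shows that all their derivatives are bounded in total variation, in terms of $d$, $D_\pm$ and $\sup\rho$.

\section{The Liouville theorem}\label{s:liou}
\subsection{Outline and notation}
Let $S=\{D_1<\dots<D_N\}$, let $\eta$ be small, and let $n$ be as in Theorem \ref{t:liou} with support within distance $\eta$ of $S$. By Lemma \ref{l:apriori}, $c\le\rho\le M$. All constants in this section depend only on $S$ and $d$ unless indicated. We show that solutions which are nearly constant on a large cylinder are regular inside it, and then that all large-scale limits are constant.

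We describe $n$ by its moments
\[
w_{i,l}=\int_{|D-D_i|\le\eta}\Big(\frac{D-D_i}{\sqrt\eta}\Big)^l n(dD),\qquad 1\le i\le N,\ l\ge0 .
\]
Write $n_i=w_{i,0}$. From now on $n$ denotes the vector $(n_i)$. The $\ell^2$-valued function $w$ has bounded derivatives and solves
\begin{equation}\label{w}
\partial_tw=\bM\Delta w+(1-\rho)w,\qquad(\bM w)_{i,l}=D_iw_{i,l}+\sqrt\eta\,w_{i,l+1}.
\end{equation}
Let $\bD$ be multiplication by $D_i$, and let $m(w)=\sum_i(\bM w)_{i,0}$. Set $v=w/\rho=(p,Y)$, where $p=n/\rho$ lies in the probability simplex $\cP$ and $|Y|\le2\sqrt\eta$. The reaction term cancels in the equation for $v$:
\begin{equation}\label{v}
\partial_tv=L(w)\Delta w,\qquad L(w)\xi=\rho^{-1}\big(\bM\xi-m(\xi)v\big).
\end{equation}
A \emph{state} is a constant $a=(\bar p,\bar Y)$ with $\bar p\in\cP$ and $|\bar Y|\le2\sqrt\eta$. Note that $|w-a|^2\approx|v-a|^2+(1-\rho)^2$. The \emph{excess} of $w$ on a cylinder $Q$ is
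\[
\cE(Q)=\inf_{a\text{ a state}}\ \avg_Q|w-a|^2 .
\]

\subsection{An entropy for each state}
The usual relative entropy $\sum_i(n_i-\bar p_i-\bar p_i\log(n_i/\bar p_i))$ degenerates at the boundary of $\cP$. The next lemma provides a uniform substitute.

\begin{lem}\label{l:entropy}
For each $\bar p\in\cP$ there is a smooth function $U$ on $\{n\in[0,\infty)^N:c\le\rho\le M\}$, with $C^2$ norm bounded independently of $\bar p$, such that, uniformly in $\bar p$:
\begin{enumerate}
\item[(i)] $U\approx|n-\bar p|^2$ and $|U'|\lesssim|n-\bar p|$;
\item[(ii)] $U'(n)\cdot n=\beta(p)(\rho-1)$ with $\beta\approx1$;
\item[(iii)] $U''(n)(X,\bD X)\gtrsim|X|^2$ for all $X\in\rr^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h(\rho)=\rho-1-\log\rho$. For $\kappa,\delta\in(0,1)$ define
\[
H_j^{\kappa,\delta}=(p_j+\delta)^\kappa\big(h(\rho)-1/\kappa\big).
\]
Write $\sigma=\sum X_i$ and $\sigma'=\sum D_iX_i$. For a function $f$ of $p_j=n_j/\rho$, the Hessian in $n$, applied to $(X,\bD X)$, equals $\rho^{-2}$ times
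\[
D_jf''X_j^2-(p_jf''+f')X_j(\sigma'+D_j\sigma)+(p_j^2f''+2p_jf')\sigma\sigma' .
\]
Put $q=p_j+\delta$, $e=\delta/q$ and $\zeta=X_j/q$. For $f=-q^\kappa/\kappa$, this expression is $q^\kappa$ times
\[
(1-\kappa)D_j\zeta^2+\big(e+\kappa(1-e)\big)\zeta(\sigma'+D_j\sigma)-\big(1-e^2+\kappa(1-e)^2\big)\sigma\sigma'.
\]
Since $h''=\rho^{-2}$, the corresponding quantity for $q^\kappa h(\rho)$ is $\sigma\sigma'+O(\kappa(\zeta^2+|X|^2))$. The leading terms in $\sigma\sigma'$ cancel. For small $\kappa$, the sum of the two is therefore at least $\frac12D_1\zeta^2-C(e^2+\kappa)|X|^2$. Since $q^{\kappa-2}\ge1/4$ and $q^\kappa e^2\le\delta^\kappa$, we get
\begin{equation}\label{block}
(H_j^{\kappa,\delta})''(X,\bD X)\ge c_0X_j^2-C_0(\kappa+\delta^\kappa)|X|^2,
\end{equation}
with $c_0,C_0$ independent of $\kappa$ and $\delta$.

Choose $\kappa,\delta$ with $NC_0(\kappa+\delta^\kappa)\le c_0/2$, and set $\omega=\delta^{1-\kappa}$. Then choose $\kappa',\delta'$ with $2NC_0(\kappa'+\delta'^{\kappa'})\le\omega c_0/4$. Define
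\[
U=\sum_j\big(\omega H_j^{\kappa,\delta}+\lambda_jH_j^{\kappa',\delta'}\big)+\text{const},\qquad
\lambda_j=(\bar p_j+\delta')^{1-\kappa'}\big(1-\omega(\bar p_j+\delta)^{\kappa-1}\big)\in[0,2].
\]
Then (iii) follows from \eqref{block}. Moreover $U=\beta(p)h(\rho)+\Phi(p)$, with $\beta\approx1$ and $\Phi$ uniformly convex. This gives (ii). The $\lambda_j$ were chosen so that $\partial_j\Phi(\bar p)=-1$ for every $j$. Hence $\bar p$ minimizes $\Phi$ on $\cP$, and (i) holds once the constant makes $\Phi(\bar p)=0$.
\end{proof}

For a state $a$ put $U_a(w)=U(n)+|Y-\bar Y|^2$. The second term is homogeneous of degree zero in $w$, and $Y,\bar Y=O(\sqrt\eta)$. So for small $\eta$,
\begin{equation}\label{Ua}
U_a\approx|w-a|^2,\quad|U_a'|\lesssim|w-a|,\quad U_a'(w)\cdot w=\beta(\rho-1),\quad U_a''(\xi,\bM\xi)\gtrsim|\xi|^2 .
\end{equation}
Multiply \eqref{w} by $\phi^2U_a'(w)$, where $\phi(x)$ is a Lipschitz cutoff or $e^{-|x|}$. For $t_1<t_2$ we obtain
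\begin{multline}\label{energy}
\int\phi^2|w-a|^2(t_2)+\int_{t_1}^{t_2}\!\!\int\phi^2\big(|\nabla w|^2+(1-\rho)^2\big)\\
\lesssim\int\phi^2|w-a|^2(t_1)+\int_{t_1}^{t_2}\!\!\int|\nabla\phi|^2|w-a|^2 .
\end{multline}
Averaging in $t_1$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\sup_{-R^2/4<t\le0}\int_{B_{R/2}}|w-a|^2+\iint_{Q_{R/2}}\big(|\nabla w|^2+(1-\rho)^2\big)\lesssim R^{-2}\iint_{Q_R}|w-a|^2 .
\end{equation}
With $\phi=e^{-|x|}$, Gronwall's lemma shows that if $w\equiv a$ at one time, then $w\equiv a$ at all later times. We call this \emph{forward uniqueness}.

\subsection{Decay of the excess}
\begin{lem}\label{l:decay}
There are $\ep_1,R_0>0$ such that the following holds for small $\eta$. If $\cE(Q_R(P))\le\ep_1$, then
\begin{equation}\label{decay}
\cE(Q_r(P'))\le Cr/R\qquad\text{for }P'\in Q_{R/2}(P),\ R_0\le r\le R/2 .
\end{equation}
\end{lem}

\begin{proof}
By iteration, it suffices to find $\lambda\in(0,\frac14)$ such that $\cE(Q_{\lambda R})\le\lambda\,\cE(Q_R)$ whenever $R$ is large and $\cE:=\cE(Q_R)$ and $\eta$ are small. Rescale $Q_R$ to $Q_1$, let $a$ be an optimal state, and put $Q=Q_{1/2}$. By \eqref{cacc} and the parabolic Sobolev inequality, with $q=2+4/d$,
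\begin{equation}\label{gain}
\|\nabla w\|_{L^2(Q)}+R\|1-\rho\|_{L^2(Q)}+\|w-a\|_{L^q(Q)}\lesssim\sqrt\cE .
\end{equation}
The operators $L(w)$ map into $\mathcal H=\{(X,\Xi):\sum X_i=0\}$, and $v-a\in\mathcal H$. On $\mathcal H$ define
\[
A(X,\Xi)=(A_{\bar p}X,\ \bD\Xi),\qquad A_{\bar p}X=\bD X-\bar p\sum_iD_iX_i .
\]
Since $L(w)=L(a)+O(|w-a|)$ and $w-a=v-a+(\rho-1)v$, equation \eqref{v} reads
\[
\partial_tv-A\Delta v=\Delta f_0+\dv f_1+f_2,
\]
where $|f_0|\lesssim|1-\rho|+\sqrt\eta\,|v-a|$, $|f_1|\lesssim|w-a||\nabla w|$ and $|f_2|\lesssim|\nabla w|^2$.

An eigenvalue $z$ of $A_{\bar p}$ on $\{\sum X_i=0\}$ is either some $D_i$ or a root of $\sum\bar p_i/(D_i-z)$. So the spectrum of $A$ lies in $[D_1,D_N]$. By compactness of $\cP$, its resolvent is uniformly bounded on a fixed surrounding contour in $\{\operatorname{Re}z>0\}$. Hence $\partial_t-A\Delta$ has the fundamental solution $\frac1{2\pi i}\oint\Gamma_{zt}(z-A)^{-1}dz$, which satisfies uniform Gaussian bounds together with its derivatives.

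Let $e$ be the convolution of this kernel with $\Delta(\mathbf 1_Qf_0)+\dv(\mathbf 1_Qf_1)+\mathbf 1_Qf_2$. Using Plancherel's theorem for the first term and Young's inequality for the others,
\[
\|e\|_{L^1(Q)}\lesssim\|f_0\|_{L^2(Q)}+\|f_1\|_{L^1(Q)}+\|f_2\|_{L^1(Q)}\lesssim\omega\sqrt\cE,\qquad\omega=R^{-1}+\sqrt\eta+\sqrt\cE .
\]
The function $v-a-e$ solves the homogeneous system in $Q$ and has $L^1$ norm $\lesssim\sqrt\cE$. Its $C^1$ norm on $Q_{1/4}$ is therefore $\lesssim\sqrt\cE$. By \eqref{gain}, $\|e\|_{L^q(Q_{1/4})}\lesssim\sqrt\cE$. Interpolation gives $\|e\|^2_{L^2(Q_{1/4})}\lesssim\omega^\alpha\cE$ for some $\alpha>0$. Comparing $w$ with the mean of $v$ on $Q_\lambda$, which is a state, we get
\[
\cE(Q_\lambda)\lesssim\big(\lambda^2+\lambda^{-d-2}(\omega^\alpha+R^{-2})\big)\cE .
\]
We choose $\lambda$ small, and then $\omega$ small.
\end{proof}

Since $w$ is Lipschitz, \eqref{decay} at $r=R_0$ bounds the oscillation of $w$ on $Q_{R_0}(P')$ by a negative power of $R$. Summing \eqref{decay} over dyadic scales, we find $\alpha>0$ such that, in the parabolic distance,
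\begin{equation}\label{holder}
|w(P')-w(P'')|\lesssim\big((1+\dist(P',P''))/R\big)^\alpha\qquad\text{on }Q_{R/4}(P).
\end{equation}

\subsection{Large-scale limits}
Let $w^j(t,x)=\hat w^j(R_j^2t,R_jx)$, where $R_j\to\infty$ and the $\hat w^j$ are entire solutions as above with $\eta_j\to0$. By \eqref{cacc}, $\nabla w^j$ is bounded and $\rho^j\to1$ in $L^2_{loc}$. Also $Y^j\to0$. By \eqref{v}, $\partial_tp^j$ is locally bounded in $L^2H^{-1}+L^1$. By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence of $w^j$ converges in $L^2_{loc}$ to some $(p,0)$, with $p$ taking values in $\cP$.

Let $\cB$ be the set of all such limits $p$, restricted to $\{t<0\}$. It is invariant under parabolic dilations and under moving the origin to any point with $t\le0$. By a diagonal argument, it is compact for convergence in every $L^2(Q_R)$. Its elements satisfy \eqref{energy} and \eqref{cacc} with $\rho=1$, and forward uniqueness. They also satisfy \eqref{decay} for all $r\le R/2$, provided $\cE(Q_R(P))<\ep_1$.

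We call a point \emph{regular} for $p$ if it is interior to $Q_{R/4}(P)$ for some cylinder with $\cE(Q_R(P))<\ep_1$. The regular set is open and contains all Lebesgue points. By \eqref{holder}, $p$ is continuous there, and $w^j\to(p,0)$ locally uniformly there.

\begin{lem}\label{l:limit}
Every $p\in\cB$ is a weak solution of
\begin{equation}\label{p}
\partial_tp_i=D_i\Delta p_i-\dv(p_i\nabla m)+\nabla p_i\cdot\nabla m,\qquad m=\sum_iD_ip_i .
\end{equation}
\end{lem}

\begin{proof}
It suffices to show that $\nabla\rho^j\to0$ and $\nabla p^j\to\nabla p$ in $L^2_{loc}$. Then \eqref{p} follows from \eqref{v}.

\textbf{First step: the energy does not concentrate.} Along a subsequence, $|\nabla w^j|^2$ converges weakly to a measure $\nu$. Fix a cylinder, translated to $Q_{2r}$, and put $J=\iint_{Q_{2r}}|\nabla p|^2$. Take $\phi=1$ on $B_r$, supported in $B_{2r}$, with $|\nabla\phi|\le1/r$. For almost all $t_1<t_2$ we may pass to the limit in \eqref{energy}, with $\nu$ in place of $|\nabla w|^2$.

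Choose $t_1\in(-4r^2,-r^2)$ with $\int_{B_{2r}}|\nabla p(t_1)|^2\lesssim J/r^2$, and let $\bar p$ be the mean of $p(t_1)$ on $B_{2r}$. Poincar\'e's inequality gives $\int_{B_{2r}}|p(t_1)-\bar p|^2\lesssim J$ and, at almost every time,
\[
\int_{B_{2r}}|p-\bar p|^2\lesssim\int_{B_r}|p-\bar p|^2+r^2\int_{B_{2r}}|\nabla p|^2 .
\]
Gronwall's lemma now yields $\nu(\operatorname{int}Q_r)\lesssim J$. Covering a compact set by small cylinders with bounded overlap, we see that $\nu$ is absolutely continuous. It therefore does not charge the closed null set of irregular points, and we need only prove convergence near regular points.

\textbf{Second step: $\nabla\rho^j\to0$.} Consider an unscaled solution $w$ with $|w-a|\le\omega$ on $Q_{2\ell}$. Let $H=U_a''(a)$. Differentiating the third relation in \eqref{Ua} at $a$ gives
\begin{equation}\label{Ha}
H(\xi,a)=\beta(\bar p)\sum_i\xi_{i,0}.
\end{equation}
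The derivative $\xi=\partial_kw$ solves $\partial_t\xi=\bM\Delta\xi-a\,\partial_k\rho+O(\omega|\xi|)$. Test this with $H\xi$ times the square of a cutoff. By \eqref{Ua} and \eqref{Ha},
\[
\iint_{Q_\ell}|\nabla\rho|^2\lesssim(\ell^{-2}+\omega)\iint_{Q_{2\ell}}|\nabla w|^2 .
\]
Cover a compact subset of the regular set by cylinders of radius $\ell/R_j$ with bounded overlap. For fixed $\ell$, uniform convergence lets us take $\omega\to0$ as $j\to\infty$. We sum over the cylinders and then let $\ell\to\infty$.

\textbf{Third step: $\nabla p^j$ is Cauchy.} By \eqref{v} and the second step, near a regular point $P$,
\[
\partial_tp^j=\dv\big(A_{p^j}\nabla p^j+r^j\big)+O(|\nabla w^j|^2),\qquad r^j\to0\text{ in }L^2 .
\]
Let $\bar p=p(P)$ and $H=U''(\bar p)$. If $\sum X_i=0$, then \eqref{Ha} gives $H(X,A_{\bar p}X)=H(X,\bD X)\gtrsim|X|^2$. The lower bound persists for $A_{p^j}$ near $P$. Test the difference of the equations for $p^j$ and $p^k$ with $\phi^2H(p^j-p^k)$, where $\phi$ is a cutoff near $P$. Since $p^j-p^k\to0$ uniformly and the gradients are bounded in $L^2$, we get $\iint\phi^2|\nabla(p^j-p^k)|^2\to0$.
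\end{proof}

\subsection{Proof of Theorem \ref{t:liou}}
We need a strong minimum principle that holds in the presence of irregular points.

\begin{lem}\label{l:smp}
Let $p\in\cB$ with $\cE(Q_1)<\ep_1$. Let $f\ge0$ be an affine function of $p$ which, for some $z>0$, is a weak solution of
\begin{equation}\label{f}
\partial_tf=z\Delta f-\dv(f\nabla m)+\nabla f\cdot\nabla m .
\end{equation}
If $\avg_{Q_r}f\to0$ as $r\to0$, then $f=0$ almost everywhere in $\{t<0\}$.
\end{lem}

\begin{proof}
Constants here may depend on $f$ and $z$. Let $\Psi=(f+\delta)^\kappa$ with $0<\delta,\kappa<1/2$. The chain rule applies, since $f$ is bounded, $\nabla f\in L^2_{loc}$ and $\partial_tf\in L^2H^{-1}+L^1$ locally. It gives
\[
\partial_t\Psi-z\Delta\Psi=-z\Psi''|\nabla f|^2+(f\Psi')'\,\nabla f\cdot\nabla m-\dv(f\Psi'\nabla m).
\]
We have $-\Psi''\ge\frac\kappa2(f+\delta)^{\kappa-2}$ and $|(f\Psi')'|\le2\kappa(f+\delta)^{\kappa-1}$. Hence, with $C$ independent of $\delta$ and $\kappa$,
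\[
\partial_t\Psi-z\Delta\Psi\ge-C\kappa|\nabla p|^2-\dv F,\qquad|F|\le C\kappa|\nabla p| .
\]
By \eqref{cacc} and \eqref{decay}, $\iint_{Q_r}|\nabla p|^2\lesssim r^d\min(r,1)$ for all $r$. Let $G(t,x)=\Gamma_{-zt}(x)$. On $Q_{2r}\setminus Q_r$ we have $G\lesssim r^{-d}$ and $|\nabla G|\lesssim r^{-d-1}$. Summing over dyadic $r$, and using Gaussian decay for large $r$, we find for each $s>0$
\[
C_s:=\int_{-s}^0\!\int\big(G|\nabla p|^2+|\nabla G||\nabla p|\big)<\infty .
\]
Test the inequality with $G$ on $(-s,-s')$, average over $s'\in(r^2/2,r^2)$, and let $r\to0$. Since $f$ is bounded and $\avg_{Q_r}f\to0$, we obtain for almost every $s$
\[
\delta^\kappa\ge\int G(-s,x)\,(f(-s,x)+\delta)^\kappa\,dx-CC_s\kappa .
\]
Let $\delta\to0$ and then $\kappa\to0$. This gives $\int G\,\mathbf 1_{\{f(-s,\cdot)>0\}}\,dx=0$.
\end{proof}

\begin{lem}\label{l:const}
Every element of $\cB$ is constant.
\end{lem}

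\begin{proof}
Otherwise, choose a nonconstant $p\in\cB$ whose essential range $\mathcal R$ has an affine hull of least dimension.

\textbf{First step: a supporting function.} We find an affine $f$ and $z>0$ such that $\min_{\mathcal R}f=0<\max_{\mathcal R}f$, and such that \eqref{f} holds for every element of $\cB$ with values in $\mathcal R$.

If some coordinate satisfies $\min_{\mathcal R}p_i=0<\max_{\mathcal R}p_i$, take $f=p_i$ and $z=D_i$. Otherwise there is a set $I$ such that, on $\mathcal R$, $p_i>0$ for $i\in I$ and $p_i=0$ for $i\notin I$. For $q\in\mathcal R$ let
\[
F_q(z)=\sum_{i\in I}\frac{q_i}{D_i-z}.
\]
Between two consecutive poles, $F_q$ increases from $-\infty$ to $+\infty$. It has one zero $\mu_k(q)$ in the $k$-th gap, and this zero is continuous in $q$. These $|I|-1$ zeros and the condition $\sum q_i=1$ determine $q$. So some $\mu_k$ is nonconstant on $\mathcal R$. Take $z=\max_{\mathcal R}\mu_k$ and $f(q)=F_q(z)$. Then $f\ge0$ on $\mathcal R$, with equality exactly where $\mu_k=z$. Finally,
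\[
\sum_{i\in I}\frac{D_iq_i}{D_i-z}=1+zf(q),
\]
so \eqref{f} follows from \eqref{p}.

\textbf{Second step: a smaller range.} Choose regular points $P_k$ with $f(p(P_k))\to0$. The function $r\mapsto\cE(Q_r(P_k))$ is continuous and tends to $0$ as $r\to0$. It cannot stay below $\ep_1/2$ for all $r$. If it did, \eqref{decay} would make $p$ constant up to the time of $P_k$, and forward uniqueness would make it constant throughout. So $\cE(Q_{r_k}(P_k))=\ep_1/2$ for some $r_k$.

Rescale $Q_{r_k}(P_k)$ to $Q_1$ to obtain $p^k\in\cB$, and let $p^\infty\in\cB$ be a subsequential limit. It takes values in $\mathcal R$ and has $\cE(Q_1)=\ep_1/2$, so it is not constant. Summing \eqref{decay} over dyadic scales gives $\avg_{Q_r}|p^k-p(P_k)|^2\lesssim r$ for $r\le1/2$. Hence $\avg_{Q_r}f(p^\infty)\lesssim\sqrt r$. By Lemma \ref{l:smp}, $p^\infty$ takes values in $\mathcal R\cap\{f=0\}$. This set has a smaller affine hull than $\mathcal R$, a contradiction.
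\end{proof}

\begin{proof}[Proof of Theorem \ref{t:liou}]
Suppose there are nonconstant solutions $\hat w^j$ with $\eta_j\to0$. If one of them had $\cE(Q_R)\le\ep_1$ for arbitrarily large $R$, then \eqref{decay} and forward uniqueness would make it constant. So there are $R_j\ge j$ such that $\hat w^j$ has $\cE(Q_{R_j})>\ep_1$. The rescaled solutions converge along a subsequence to an element of $\cB$ with $\cE(Q_1)\ge\ep_1$, contrary to Lemma \ref{l:const}.

Thus $w$ is constant when $\eta$ is small. The moments $w$ determine the measure, and \eqref{N} then gives $\rho\equiv1$.
\end{proof}

\section{The limit problem}\label{s:limit}
Let $T\ge0$ be continuous and let $M\ge1$. Define
\[
b_*=\mathbf 1_{\{t>T(x)\}},\qquad b^*=b_*+M\mathbf 1_{\{t=T(x)\}},
\]
which are lower and upper semicontinuous respectively. For a bounded Borel function $b(t,x)$ and a path of duration $t$, set
\[
\cA[b](\gamma)=u_0(\gamma(0))+K(\gamma)-t+\int_0^tb(s,y(s))\,ds .
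\]
Then $\cA_T=\cA[b_*]$.

Paths of bounded duration and action start in $\supp g$ and have bounded $K$, so they form a precompact family. If $b$ is lower semicontinuous, so is $\cA[b]$ under uniform convergence. Consequently its infimum over paths with a given endpoint is attained and is lower semicontinuous in $(t,x,\theta)\in[0,\infty)\times\rr^d\times\Theta$. The sublevel sets of this infimum are compact on bounded time intervals.

The next lemma shows that the value of $b$ on the front itself is irrelevant.

\begin{lem}\label{l:approx}
Let $\gamma$ have duration $t>0$ and finite action. There are paths $\gamma_k$ with the same duration and endpoint, starting in $\{g>0\}$, such that $\limsup_k\cA[b^*](\gamma_k)\le\cA_T(\gamma)$.
\end{lem}

\begin{proof}
Let $\lambda<1$ be close to $1$ and put $a=(1-\lambda)^2$. During $[0,a]$, move straight to $\gamma(0)$ from a point of $\{g>0\}$ at distance at most $a$. Then visit $\gamma(\sigma)$ at time $a+\lambda\sigma$ for $\sigma\in[0,t]$, and rest until time $t$. The terms $u_0$ and $K$ converge to those of $\gamma$ as $\lambda\to1$.

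For each $\sigma$, at most two values of $\lambda$ satisfy $a+\lambda\sigma=T(y(\sigma))$. By Fubini's theorem, for almost every $\lambda$ this equality holds only for a null set of $\sigma$. Moreover $a+\lambda\sigma\le\sigma$ when $\sigma\ge1-\lambda$. For such $\lambda$, the integral of $b^*$ along the new path exceeds that of $b_*$ along $\gamma$ by at most $O(1-\lambda)$.
\end{proof}

\subsection{Uniqueness}
Let $T_1,T_2$ be arrival times up to $\tau$, with Lipschitz constant $\ell$. Fix a finite $\tau'<\tau$ and replace $T_i$ by $T_i\wedge\tau'$. This does not change the action of paths of duration at most $\tau'$. We show that $T_1=T_2$.

Fix $x$, and write $t=T_1(x)$ and $t_2=T_2(x)$. Suppose $t_2>t$, so that $t<\tau'$. There is a path $\gamma=(y,\vartheta)$ of duration $t$ with $y(t)=x$ and
\begin{equation}\label{opt}
u_0(\gamma(0))+K(\gamma)\le G:=G_{T_1}(\gamma)\le t .
\end{equation}
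In particular $\vartheta\le\theta_0+2\tau'$. Let $D_+$ bound $D$ on that range.

\textbf{First step: $T_1$ and $T_2$ are comparable.} The path that rests at $\gamma(0)$ for a time $T_2(y(0))$ has nonnegative $T_2$-action. So $T_2(y(0))\le u_0(\gamma(0))\le t$. Also $|x-y(0)|\le2\sqrt{D_+}\,t$. Hence $t_2\le(1+2\ell\sqrt{D_+})\,t$. By symmetry, there is a largest $\lambda\in(0,1]$ with
\[
\lambda T_1\le T_2\quad\text{and}\quad\lambda T_2\le T_1\qquad\text{on }\rr^d .
\]
Suppose $\lambda<1$.

\textbf{Second step: a test path.} Choose $\kappa\in(0,1]$ with $2\ell\sqrt{D_+\kappa}\le(1-\lambda)/2$. Let $\sigma\in[0,t)$ be the least time for which $K'':=K(\gamma|_{[\sigma,t]})\le\kappa t$, and put $K'=K(\gamma)-K''$. Either $\sigma=0$ or $K''=\kappa t$. For $s\in[\sigma,t]$ we have $|y(s)-x|\le2\sqrt{D_+\kappa}\,t$, and therefore
\[
T_2(y(s))\ge t_3:=t_2-\tfrac12(1-\lambda)t .
\]
Since $t_2>t$, we also have $t_3-\lambda\sigma\ge\frac{1+\lambda}2(t-\sigma)$.

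Define a path $\tilde\gamma$ of duration $t_2$ as follows. It runs through $\gamma|_{[0,\sigma]}$ during $[0,\lambda\sigma]$ and through $\gamma|_{[\sigma,t]}$ during $[\lambda\sigma,t_3]$, with affine changes of time, and then rests. Thus
\[
K(\tilde\gamma)\le\frac{K'}\lambda+\frac{2K''}{1+\lambda}.
\]
On the first piece, $s\le T_1(y(s))$ implies $\lambda s\le T_2(y(s))$. The remaining pieces lie entirely in the region $\{s\le T_2\}$. Hence
\[
G_{T_2}(\tilde\gamma)\ge\lambda\big(G-(t-\sigma)\big)+t_2-\lambda\sigma=t_2-\lambda(t-G).
\]

\textbf{Third step: contraction.} Since $\cA_{T_2}(\tilde\gamma)\ge0$,
\[
t_2\le u_0(\gamma(0))+\frac{K'}\lambda+\frac{2K''}{1+\lambda}+\lambda(t-G).
\]
Let $c_\lambda=\frac1\lambda-\frac2{1+\lambda}>0$. If $K''=\kappa t$, then \eqref{opt} gives
\[
t_2\le G/\lambda+\lambda(t-G)-\kappa c_\lambda t\le(1/\lambda-\kappa c_\lambda)\,t .
\]
If $\sigma=0$, then $K'=0$ and $t_2\le2t/(1+\lambda)$, which implies the same bound. The bound also holds trivially when $t_2\le t$. So $T_2\le(1/\lambda-\kappa c_\lambda)T_1$ everywhere, and likewise with the indices exchanged. This contradicts the maximality of $\lambda$. \qed

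\subsection{Existence}
For continuous $b:(0,\infty)\times\rr^d\to[0,1]$, let $W[b](t,x)$ be the minimum of $\cA[b]$ over paths with $y(t)=x$. This value function is continuous for $t>0$, and
\[
|W[b]-W[b']|(t,x)\le\int_0^t\|b(s)-b'(s)\|_\infty\,ds .
\]
So for each $\delta>0$, Picard iteration produces $b_\delta$ with
\[
b_\delta=\min\{1,(1-W_\delta/\delta)_+\},\qquad W_\delta=W[b_\delta].
\]
Along any path, the action accumulated up to time $s$ is at least $W_\delta(s,y(s))$. Whenever it is negative we have $b_\delta=1$, so it cannot decrease. Hence $W_\delta\ge0$.

Let $y(\cdot)$ be a straight line with speed $k$, and put $\mu(s)=W_\delta(s,y(s))$. Extending an optimal path along this line, with constant trait, gives
\[
\mu(s')\le\mu(s)+\int_s^{s'}\Big(\frac{k^2}{4D_-}-\min(1,\mu/\delta)\Big)\qquad(0<s<s').
\]
So the inequality $W_\delta\le\delta$ persists along lines with $k\le\sqrt{D_-}$. Therefore $T_\delta(x)=\inf\{t>0:W_\delta(t,x)\le\delta\}$ has Lipschitz constant $D_-^{-1/2}$. Resting paths show that $T_\delta(x)\le u_0(x,\theta)$ for every $\theta$. We have $b_\delta=0$ for $t<T_\delta$, and the case $k=0$ gives $b_\delta\ge1-e^{-(t-T_\delta)/\delta}$ for $t>T_\delta$.

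Along a sequence $\delta\to0$, the $T_\delta$ converge locally uniformly to a Lipschitz function $T$. The half-relaxed limits of $b_\delta$ lie between $b_*$ and $b^*$. Since $\cA[b_\delta]\ge0$, Fatou's lemma gives $\cA[b^*]\ge0$, and Lemma \ref{l:approx} gives $u_T\ge0$. For each $x$ there are paths of duration $T_\delta(x)+\delta$, ending over $x$, with $\cA[b_\delta]\le\delta$. A subsequential limit has duration $T(x)$ and $\cA_T\le0$. Thus $T$ is an arrival time up to $\infty$. \qed

\subsection{The residents}
Extending a path by rest shows that $u_T(t,x,\cdot)\ge T(x)-t$ for $t<T(x)$. It also shows that $u_T(t,x,\theta)=0$ for $t\ge T(x)$ and $\theta\in R(x)$.

Conversely, let $\gamma$ have zero action and end at $(x,\theta)$ at time $t>T(x)$. Let $s<t$ be the last time with $s\le T(y(s))$. The action of $\gamma|_{[0,s]}$ is nonnegative, and only $K$ accumulates after time $s$. So $\gamma$ is constant on $[s,t]$, which forces $s=T(x)$ and $\theta\in R(x)$. This proves \eqref{zero} and completes the proof of Theorem \ref{t:wp}. \qed

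The sets $\{T\le t\}$ are compact, and $x\mapsto R(x)$ is upper semicontinuous because $u_T$ is lower semicontinuous. So $\{x:D(R(x))\text{ is thin}\}$ is open, and the infimum defining $\tau^*$ is attained when it is finite.

\section{Proof of the main result}\label{s:main}
We first record the large deviation bounds. Fix a finite $\tau$ and a sequence $\ep\to0$.

\begin{lem}\label{l:ld}
Let $(t_\ep,x_\ep,\theta_\ep)\to(t,x,\theta)$ with $0\le t<\tau$, and let $b$ be bounded.
\begin{enumerate}
\item[(i)] Suppose $b$ is lower semicontinuous and the lower half-relaxed limit of $\rho^\ep$ is at least $b$ on $(0,t)\times\rr^d$. Then
\[
\limsup\ep\log n^\ep(t_\ep,x_\ep,\theta_\ep)\le-\min\{\cA[b](\gamma):\gamma(t)=(x,\theta)\}.
\]
\item[(ii)] Suppose $t>0$, $b$ is upper semicontinuous, and the upper half-relaxed limit of $\rho^\ep$ is at most $b$ on $(0,t)\times\rr^d$. Then, for every path from $\{g>0\}$ with $\gamma(t)=(x,\theta)$,
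\[
\liminf\ep\log n^\ep(t_\ep,x_\ep,\theta_\ep)\ge-\cA[b](\gamma).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The process $Z$ is a folded Brownian motion. By the Freidlin--Wentzell theorem and the contraction principle \cite[Sections 4.2 and 5.6]{DZ}, $(X,Z)$ satisfies a large deviation principle in the uniform topology with good rate function $K$, also along convergent sequences of starting points. If $D$ is unbounded we first truncate it, since $Z$ reaches a distant level only with arbitrarily large exponential cost.

Now use \eqref{FK} with $s=0$, and reverse time. For (i), we have $n^\ep(0,\cdot)\le Ce^{-u_0/\ep}$ with $u_0$ lower semicontinuous, and Varadhan's upper bound \cite[Section 4.3]{DZ} applies. For (ii), restrict the expectation to a small tube around $\gamma$, on which $g$ is bounded below at the initial time, and use $\rho^\ep\le M$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
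Fix a finite $\tau$ with $0<\tau\le\tau^*$. It suffices to prove the conclusions for $t<\tau$ along a subsequence of any given sequence $\ep\to0$.

\textbf{First step: a limiting front.} Let $c,c_1,M$ be as in Lemma \ref{l:apriori}. Along a subsequence, the closed sets $\{(t,x):\ep\le t\le\tau,\ \rho^\ep\ge c\}$ converge in the sense of Kuratowski to a closed set $\Omega$. If $(t_0,x_0)\in\Omega$, Lemma \ref{l:apriori}(ii) shows that $\rho^\ep\ge c$, for small $\ep$, on each compact subset of the cone $\{t_0+|x-x_0|/c_1<t\le\tau\}$. Define
\[
\tilde T(x)=\min\big(\{t:(t,x)\in\Omega\}\cup\{\tau\}\big).
\]
Then $\tilde T$ is Lipschitz, and $\rho^\ep\ge c$ eventually on compact subsets of $\{\tilde T<t<\tau\}$. Moreover $\rho^\ep\to0$ locally uniformly in $\{0<t<\tilde T\}$, since otherwise Lemma \ref{l:apriori}(ii) would produce a point of $\Omega$ in that set.

Let $t^*\in[0,\tau]$ be the largest time such that $\rho^\ep\to1$ locally uniformly in $\{\tilde T<t<t^*\}$. Let $\tilde u$ be the value function of $\cA[b]$ for $b=\mathbf 1_{\{\tilde T<t<t^*\}}$. It is lower semicontinuous and equals $u_{\tilde T}$ for $t\le t^*$. By Lemma \ref{l:ld}(i),
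\begin{equation}\label{upper}
\limsup\ep\log n^\ep(t_\ep,x_\ep,\theta_\ep)\le-\tilde u(t,x,\theta)\qquad\text{for }t<\tau .
\end{equation}
Together with \eqref{tail}, this gives
\begin{equation}\label{present}
\min_\theta\tilde u(t,x,\theta)\le0\qquad\text{for }(t,x)\in\Omega,\ t<\tau .
\end{equation}

\textbf{Second step: identification before $t^*$.} For $0<t<t^*$, Lemma \ref{l:ld}(ii) applies with the function $b^*$ associated with $\tilde T$. By Lemma \ref{l:approx} and \eqref{upper}, $-\ep\log n^\ep\to u_{\tilde T}$ locally uniformly for these times. Since $\rho^\ep\le M$, it follows that $u_{\tilde T}\ge0$ for $t<t^*$. By \eqref{present}, $\tilde T$ is then an arrival time up to $t^*$, if $t^*>0$. Theorem \ref{t:wp} gives $\tilde T\wedge t^*=T\wedge t^*$. Hence $\tilde u=u_T$ for $t\le t^*$, and this is also true if $t^*=0$.

\textbf{Third step: $t^*=\tau$.} Suppose $t^*<\tau$. Then there are points $(t_k,x_k)$, with $t_k>\tilde T(x_k)$ and $t_k\to t^*$, such that $\rho^\ep$ does not converge uniformly to $1$ on any neighborhood of $(t_k,x_k)$. By \eqref{present} the $x_k$ are bounded, so we may assume $x_k\to x_0$. By lower semicontinuity, $u_T(t^*,x_0,\cdot)$ has a zero. By \eqref{zero}, $T(x_0)\le t^*<\tau^*$ and the set of these zeros is $R(x_0)$.

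The set $D(R(x_0))$ is therefore thin. Let $S$ be a corresponding finite set. The function $\tilde u(t^*,x_0,\cdot)$ is positive on the compact set
\[
\Theta'=\{\theta\le\theta_1:\dist(D(\theta),S)\ge\eta(S)\}.
\]
By lower semicontinuity and \eqref{upper}, $n^\ep\to0$ uniformly on $V\times\Theta'$ for some neighborhood $V$ of $(t^*,x_0)$.

Take $k$ so large that $(t_k,x_k)$ is interior to $V$ and $t_k<\tau$. Along a further subsequence there are points $(t_\ep,x_\ep)$, converging to an interior point of $V\cap\{\tilde T<t<\tau\}$, at which $|\rho^\ep-1|$ is bounded away from zero. Lemma \ref{l:local} then yields an entire solution of \eqref{N} which is supported within distance $\eta(S)$ of $S$ and has $c\le\rho\le M$ and $\rho(0,0)\ne1$. This contradicts Theorem \ref{t:liou}. So $t^*=\tau$, and the first two steps give all three conclusions.
\end{proof}

\subsection{Proofs of the corollaries}
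\begin{proof}[Proof of Corollary \ref{c:global}]
In both cases $D(\Theta)$ is thin, so $\tau^*=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cauchy}]
Species with equal diffusion rates can be merged. By Lemma \ref{l:apriori}, $\rho=\sum_jn_j$ is bounded above, and it is bounded below by a positive constant on a cone $\{t\ge L+|x|/c_1\}$. Suppose $t_k\to\infty$ and $|x_k|\le c_1t_k/2$. By parabolic estimates, the translates of the solution by $(t_k,x_k)$ converge along a subsequence to an entire solution with $\rho$ bounded above and below. Theorem \ref{t:liou} gives $\rho(t_k,x_k)\to1$.
\end{proof}

\end{document}
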